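\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\renewcommand{\thetrma}{\Alph{trma}}
\newtheorem{Lem}{Lemma}
\newtheorem{Sta}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\title{Kolmogorov widths of an intersection of Besov classes with dominating mixed smoothness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vasil'eva's order estimates for the Kolmogorov widths of a finite intersection of Besov classes with dominating mixed smoothness in $B^{\overline l}_{q,\sigma}(\T^d)$, $2<q,\,\sigma<\infty$. All her cases follow from one formula, which involves a single extremal point of the convex hull of the parameters. The lower estimate comes from the minimax theorem and requires no conditions of general position.
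\end{abstract}

\section{Introduction}

Vasil'eva \cite{v26} has recently found the order of the Kolmogorov widths of an intersection of finitely many periodic Besov classes in the space $B^{\overline l}_{q,\sigma}(\T^d)$, $2<q,\,\sigma<\infty$, for parameters in general position. Her answer is divided among seven theorems, and its proof relies on her earlier theorem \cite{vmix} on intersections of finite-dimensional balls in a mixed norm. We deduce all seven from a single statement and prove that statement directly. The only outside results used are the wavelet description of Besov spaces, the Kashin--Gluskin estimate for the Euclidean ball, and the minimax theorem.

We start with the definitions. Fix a smooth function $\eta_0:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-3/2,3/2]$, and put $\eta_i(t)=\eta_0(2^{-i}t)-\eta_0(2^{1-i}t)$ for $i\in\N$. For $\overline m\in\Z_+^d$, let $\Delta_{\overline m}$ be the Fourier multiplier on $\T^d$ with symbol $\prod_{i=1}^d\eta_{m_i}(\xi_i)$, and write $m=m_1+\dots+m_d$.

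\begin{Def}
Let $\overline r=(r,\dots,r)$, $r>0$, and $1\le p,\,\theta\le\infty$. The space $B^{\overline r}_{p,\theta}(\T^d)$ consists of the functions $f\in L_p(\T^d)$ with finite norm
$\bigl\|(2^{mr}\|\Delta_{\overline m}f\|_{L_p})_{\overline m\in\Z_+^d}\bigr\|_{l_\theta}$.
The Besov class $SB^{\overline r}_{p,\theta}(\T^d)$ is its unit ball.
\end{Def}

Like \cite{v26}, we pass to sequences by means of wavelet coefficients.

\begin{trma}[Bazarkhanov {\cite[Theorem 3.1]{baz}}]\label{wav}
There are index sets $J_{\overline m}$, $\overline m\in\Z_+^d$, with $c_1(d)2^m\le\#J_{\overline m}\le c_2(d)2^m$, and a linear map $f\mapsto(x_{\overline m})_{\overline m\in\Z_+^d}$, where $x_{\overline m}=(x_{\overline m,i})_{i\in J_{\overline m}}$, with the following property. For all $r>0$ and $1\le p,\,\theta\le\infty$, this same map is an isomorphism of $B^{\overline r}_{p,\theta}(\T^d)$ onto the space of sequences with finite norm
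$\bigl\|(2^{m(r-1/p)}\|x_{\overline m}\|_{l_p})_{\overline m}\bigr\|_{l_\theta}$.
\end{trma}

\begin{Def}
For a set $M$ in a normed space $X$, the Kolmogorov width $d_n(M,X)$ is the infimum of $\sup_{x\in M}\operatorname{dist}_X(x,E)$ over all subspaces $E\subset X$ with $\dim E\le n$.
\end{Def}

For $q>2$, the orders of the widths of Sobolev classes in $L_q$ go back to Kashin \cite{kashin}; for classes of mixed smoothness we refer to the book \cite{dtu}. Intersections of Sobolev classes on the circle were treated by Galeev \cite{galeev} and Vasil'eva \cite{vsob}. Balls in a mixed norm and their intersections were studied in \cite{v13,vtwo,vmix}. According to \cite{vmix}, the width of such an intersection has the order of the smallest width of a ball that contains it by H\"older's inequality. The answer there is a minimum of eight expressions, and the lower estimate is verified case by case. This principle suggested the form of Theorem~\ref{main} below. Our two finite-dimensional lemmas are known in substance, and their sources are given where we prove them. Our contribution is the single formula for the exponents, together with the minimax and perturbation arguments that replace the case analysis.

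We turn to the results. Throughout the paper, $d,\,s\in\N$, $2<q,\,\sigma<\infty$, $l>0$, and $r_j>0$, $1\le p_j,\,\theta_j\le\infty$ for $1\le j\le s$. Constants in $\lesssim$, $\gtrsim$, $\asymp$ depend on these parameters only, logarithms are to the base $2$, and $t_+=\max\{t,0\}$. We put $\alpha_j=r_j-l$ and
$$
d_n=d_n\bigl(\cap_{j=1}^sSB^{\overline r_j}_{p_j,\theta_j}(\T^d),\,B^{\overline l}_{q,\sigma}(\T^d)\bigr).
$$

Let $\rho=\frac12-\frac1q$ and $\kappa=\frac12-\frac1\sigma$. We regard $\alpha$, $1/p$, $1/\theta$ as the coordinates of a point $z\in\R\times[0,1]^2$ and introduce the affine functions
\begin{gather*}
u=\frac{1/p-1/q}{\rho},\qquad v=\frac{1/\theta-1/\sigma}{\kappa},\qquad \zeta=\alpha-\frac u2,\\
a_1=\alpha,\qquad a_2=\alpha+\frac12-\frac1p,\qquad a_3=\frac q2\Bigl(\alpha+\frac1q-\frac1p\Bigr).
\end{gather*}
The truncations $\min\{u_+,1\}$ and $\min\{v_+,1\}$ are denoted by $\omega_{p,q}$ and $\omega_{\theta,\sigma}$. Next, put
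$$
a=\min\{a_1,a_2,a_3\},\qquad b=a-\kappa\min\{1,\,v,\,2a\}.
$$
When positive, $a$ is the familiar exponent for a single Sobolev class on the circle.

Let $P$ be the convex hull of the points $z_j=(\alpha_j,1/p_j,1/\theta_j)$. Let $z_*$ be a maximum point of $a$ on $P$; if there are several, take one with the largest $1/\theta$. We write $p_*$, $\theta_*$, $u_*$, $v_*$ for the values of $p$, $\theta$, $u$, $v$ at $z_*$, and set
\begin{equation}\label{exps}
\alpha_*=a(z_*),\qquad \beta_*=b(z_*).
\end{equation}

\begin{Trm}\label{main}
For all values of the parameters, $d_n\gtrsim n^{-\alpha_*}(\log n)^{(d-1)\beta_*}$, $n\ge2$. If $\alpha_*<0$, then $d_n=\infty$ for every $n$. Suppose that $\alpha_*>0$ and that one of the following conditions holds:
\begin{itemize}
\item[\rm(i)] $2\alpha_*\ne\omega_{p_*,q}$ and $2\alpha_*\ne\omega_{\theta_*,\sigma}$;
\item[\rm(ii)] $2\alpha_*=u_*<1$, and $z_*$ is an inner point of a segment in $P$ on which $\zeta$ is not constant and $u-v$ does not change sign.
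\end{itemize}
Then
\begin{equation}\label{est}
d_n\asymp n^{-\alpha_*}(\log n)^{(d-1)\beta_*},\qquad n\ge2.
\end{equation}
\end{Trm}

To state Vasil'eva's theorems, assume that
\begin{equation}\label{order}
\alpha_1<\dots<\alpha_s,\qquad \alpha_1-1/p_1>\dots>\alpha_s-1/p_s,
\end{equation}
so that $p_1>\dots>p_s$. In five of the seven cases we also assume that
\begin{equation}\label{gen}
\begin{gathered}
p_1>2,\qquad p_s<q,\qquad p_j\notin\{2,q\}\ \text{ for all } j,\\
\text{no three of the points }(1/p_j,\alpha_j)\text{ are collinear.}
\end{gathered}
\end{equation}
Under these conditions, if $p_1>q$, let $z^{(q)}$ be the point with the largest $\alpha$ among the points of the segments $[z_i,z_j]$ at which $p=q$. If $p_s<2$, define $z^{(2)}$ in the same way, with $p=2$. (We shall see that these points are unique.) Let $Z$ consist of $z^{(q)}$ and $z^{(2)}$, when they are defined, and of all $z_j$ with $2<p_j<q$. Following \cite{vsob,v26}, put
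$$
\varphi_z(t)=t\zeta(z)+u(z)/2,\qquad h(t)=\max_{z\in Z}\varphi_z(t),\qquad 1\le t\le q/2.
$$

\begin{Trm}[Vasil'eva {\cite[Theorems 1--7]{v26}}]\label{vas}
Assume \eqref{order}, and in cases {\rm3--7} assume also \eqref{gen}. Consider first the following five cases.
\begin{enumerate}
\item $p_s\ge q$ and $\alpha_s>0$. Here $\alpha_*=\alpha_s$, $\theta_*=\theta_s$.
\item $p_1\le2$, $\alpha_1>\frac1{p_1}-\frac1q$ and $\alpha_1\ne\frac1{p_1}$. Here $\alpha_*=a_2(z_1)$ for $\alpha_1>\frac1{p_1}$, $\alpha_*=a_3(z_1)$ for $\alpha_1<\frac1{p_1}$, and $\theta_*=\theta_1$.
\item $p_s>2$ and $2\alpha_s>\omega_{p_s,q}$. Here $\alpha_*=\alpha_s$, $\theta_*=\theta_s$.
\item $p_s<2$ and $\alpha(z^{(2)})>\frac12$. Here $(\alpha_*,1/2,1/\theta_*)=z^{(2)}$.
\item $p_1<q$ and $\frac1{p_1}-\frac1q<\alpha_1<\frac12\omega_{p_1,q}$. Here $\alpha_*=a_3(z_1)$, $\theta_*=\theta_1$.
\end{enumerate}
In each of them, provided that $2\alpha_*\ne\omega_{\theta_*,\sigma}$, estimate \eqref{est} holds with
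\begin{equation}\label{beta}
\beta_*=\begin{cases}\alpha_*+\frac1\sigma-\frac1{\max\{\theta_*,2\}},&2\alpha_*>\omega_{\theta_*,\sigma},\\[2pt] 2\alpha_*/\sigma,&2\alpha_*<\omega_{\theta_*,\sigma}.\end{cases}
\end{equation}
The remaining two cases are these.
\begin{enumerate}
\setcounter{enumi}{5}
\item If $p_1>q$ and $\alpha(z^{(q)})<0$, then $d_n=\infty$ for every $n$.
\item Let $h$ have a strict minimum at $t_*\in(1,q/2)$. Let $\hat z_i=(\hat\alpha_i,1/\hat p_i,1/\hat\theta_i)\in Z$, $i=1,2$, be such that $h=\varphi_{\hat z_1}$ just to the left of $t_*$ and $h=\varphi_{\hat z_2}$ just to the right. Put $\zeta_i=\zeta(\hat z_i)$, $w_i=u(\hat z_i)-v(\hat z_i)$,
\begin{gather*}
\alpha_*=\frac{\hat\alpha_2\omega_{\hat p_1,q}-\hat\alpha_1\omega_{\hat p_2,q}}{2(\zeta_2-\zeta_1)},\\
\beta_*^1=\alpha_*+\frac{\zeta_1(1/\hat\theta_2-1/\sigma)-\zeta_2(1/\hat\theta_1-1/\sigma)}{\zeta_2-\zeta_1},\qquad \beta_*^2=\frac{2\alpha_*}\sigma.
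\end{gather*}
If $w_1,\,w_2\ge0$, put $\beta_*=\beta_*^1$; if $w_1,\,w_2\le0$, put $\beta_*=\beta_*^2$. If $w_1w_2<0$, let $\hat z$ be the point of $[\hat z_1,\hat z_2]$ at which $u=v$, assume that $\zeta(\hat z)\ne0$, and put $\beta_*=\beta_*^1$ for $w_1\zeta(\hat z)>0$ and $\beta_*=\beta_*^2$ for $w_1\zeta(\hat z)<0$. Then \eqref{est} holds.
\end{enumerate}
\end{Trm}

\begin{Rem}
The cases are numbered as the theorems in \cite{v26}. There the points $z^{(q)}$ and $z^{(2)}$ are described by the pairs of indices $(i_0,j_0)$ and $(i_1,j_1)$. In place of the last condition in \eqref{gen}, it is assumed there that all chords joining the points $(1/p_j,\alpha_j)$ have different slopes, which is stronger.

The inequality $2\alpha_*\ne\omega_{\theta_*,\sigma}$ is imposed in \cite{v26} only where it is not automatic. It is automatic in cases 1--5 if $\theta_*\ge\sigma$; in case 2 if $\theta_1\le2$, since $2\alpha_*\ne1$; in case 3 if $\omega_{\theta_s,\sigma}\le\omega_{p_s,q}$, since $2\alpha_*>\omega_{p_s,q}$; in case 4, since $2\alpha_*>1$; and in case 5 if $\omega_{\theta_1,\sigma}\ge\omega_{p_1,q}$, since $2\alpha_*<\omega_{p_1,q}<1$. In case 2 we also have $2\alpha_*>1$ exactly when $\alpha_1>1/p_1$. These relations turn \eqref{beta} into the five formulas for $\beta_*$ given in \cite{v26}.
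\end{Rem}

Theorem~\ref{vas} follows from Theorem~\ref{main} and the next assertion, which belongs to elementary geometry.

\begin{Sta}\label{prop}
In cases {\rm1--5} and {\rm7} of Theorem~{\rm\ref{vas}}, the exponents listed there coincide with \eqref{exps}, and $\alpha_*>0$. Condition {\rm(i)} holds in cases {\rm1--5}, and condition {\rm(ii)} holds in case {\rm7}. In case {\rm6}, $a<0$ on $P$.
\end{Sta}

Proposition~\ref{prop} is proved in \S2. The upper and the lower estimates of Theorem~\ref{main} are proved in \S3 and \S4, respectively.

\section{The proof of Proposition \ref{prop}}

The definitions give
\begin{equation}\label{id}
a_2-a_1=\rho(1-u),\qquad a_3-a_1=\Bigl(\frac q2-1\Bigr)\zeta,\qquad a_3-\frac12=\frac q2\Bigl(a_2-\frac12\Bigr).
\end{equation}
If $\alpha_*>0$ and $2\alpha_*\ne\omega_{\theta_*,\sigma}$, then $b(z_*)$ is given by \eqref{beta}. So in cases 1--5 we need only locate $z_*$ and check that $2\alpha_*\ne\omega_{p_*,q}$. The listed values of $\alpha_*$ are positive by hypothesis.

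\smallskip
{\bf Cases 1 and 3.} On $P$ we have $a\le\alpha\le\alpha_s$, and the second inequality is strict except at $z_s$. At $z_s$ we have $u<1$ and $2\alpha_s>\omega_{p_s,q}\ge u$, so $a=a_1$ by \eqref{id}. Thus $z_*=z_s$ and $2\alpha_*>\omega_{p_*,q}$.

\smallskip
{\bf Cases 2 and 5.} The majorant $\min\{a_2,a_3\}$ of $a$ is a strictly increasing function of $\alpha-1/p$, so $z_1$ is its only maximum point on $P$. We apply \eqref{id} at $z_1$. In case 2 we have $u\ge1$, so $a_2\le a_1$. Hence $a=a_2>\frac12$ if $\alpha_1>1/p_1$, and $a=a_3<\frac12$ if $\alpha_1<1/p_1$; in particular, $2a\ne1=\omega_{p_1,q}$. In case 5 we have $0<u<1$ and $\zeta<0$, so $a_3<a_1<a_2$ and $2a<2\alpha_1<\omega_{p_1,q}$. In both cases $z_*=z_1$.

\smallskip
For the other cases, let $g(x)$ be the largest value of $\alpha$ at the points of $P$ with $1/p=x$, where $1/p_1\le x\le1/p_s$. The graph of $g$ is a concave polygonal line with vertices among the points $(1/p_j,\alpha_j)$. By \eqref{order}, its slopes lie in $(0,1)$. Hence $g(x)$ strictly increases and $g(x)-x$ strictly decreases.

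Fix a point of the graph and a supporting line at it. If this point is a convex combination of the points $(1/p_j,\alpha_j)$, then those with positive weights lie on the line. By \eqref{gen} the line contains at most two of them, so the weights are unique. Therefore exactly one point $z(x)\in P$ has $1/p=x$ and $\alpha=g(x)$, and it lies on one of the segments $[z_i,z_j]$. In particular, $z^{(q)}=z(1/q)$ and $z^{(2)}=z(1/2)$.

\smallskip
{\bf Case 4.} At a point of $P$ with $1/p=x$,
$$
a\le\min\{g(x),\,g(x)+1/2-x\}\le g(1/2),
$$
and $a=g(1/2)$ is possible only at $z^{(2)}$. There $a_1=a_2=g(1/2)>\frac12$, and $a_3>a_2$ by \eqref{id}. Thus $z_*=z^{(2)}$ and $2\alpha_*>1$.

\smallskip
{\bf Case 6.} Similarly, $\min\{a_1,\frac2qa_3\}\le\min\{g(x),\,g(x)+1/q-x\}\le g(1/q)<0$ on $P$.

\smallskip
{\bf Case 7.} The numbers $\zeta_1$ and $\zeta_2$ are the one-sided slopes of $h$ at $t_*$, so $\zeta_1<0<\zeta_2$. Since $\varphi_{\hat z_1}(t_*)=\varphi_{\hat z_2}(t_*)$, this gives $\hat p_1\ne\hat p_2$. Consider the concave function
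$$
G(x)=\varphi_{z(x)}(t_*)=t_*g(x)-(t_*-1)\frac{x-1/q}{2\rho}.
$$
It is the largest value of $\varphi_z(t_*)$ over the points $z\in P$ with $1/p=x$. Its maximum over $[1/p_1,1/p_s]\cap[1/q,1/2]$ is attained at an endpoint or at a corner of $g$, and there $z(x)\in Z$. So this maximum equals $h(t_*)$. It is attained at the two distinct points $1/\hat p_1$ and $1/\hat p_2$, hence on the whole interval between them. By concavity it is the global maximum of $G$.

By \eqref{id}, $\varphi_z(1)=a_1(z)$ and $\varphi_z(q/2)=a_3(z)$. Thus $\varphi_z(t_*)$ is a convex combination of $a_1(z)$ and $a_3(z)$ with positive weights, and
\begin{equation}\label{ah}
a(z)\le\varphi_z(t_*)\le h(t_*),\qquad z\in P.
\end{equation}
Take the point $z^\circ=(\zeta_2\hat z_1-\zeta_1\hat z_2)/(\zeta_2-\zeta_1)$, which is inner for $[\hat z_1,\hat z_2]$. There $\zeta=0$ and $0<u<1$, so $a=a_1=a_3=u/2$ and both inequalities in \eqref{ah} are equalities. Conversely, let $a(z)=h(t_*)$. Then \eqref{ah} forces $a_1(z)=a_3(z)=h(t_*)$, which determines $1/p=x$, and it forces $\varphi_z(t_*)=G(x)$, which means that $z=z(x)$. Hence $z^\circ$ is the only maximum point: $z_*=z^\circ$.

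Substituting the coordinates of $z^\circ$, we see that $a(z_*)=u_*/2>0$ is the listed value of $\alpha_*$, and that
$$
\beta_*^1=\alpha_*-\kappa v_*,\qquad \beta_*^2=\alpha_*-\kappa u_*,\qquad b(z_*)=\alpha_*-\kappa\min\{u_*,v_*\}.
$$
So $b(z_*)=\beta_*^1$ if $u_*\ge v_*$, and $b(z_*)=\beta_*^2$ if $u_*\le v_*$.

If $w_1w_2\ge0$, then $u-v$ does not change sign on $[\hat z_1,\hat z_2]$. Let $w_1w_2<0$. The function $\zeta$ increases from $\hat z_1$ to $\hat z_2$ and vanishes at $z_*$. Hence $z_*$ lies strictly between $\hat z_1$ and $\hat z$ if $\zeta(\hat z)>0$, and strictly between $\hat z$ and $\hat z_2$ if $\zeta(\hat z)<0$. So on a part of the segment around $z_*$ the function $u-v$ has the sign of $w_1\zeta(\hat z)$. In every subcase we obtain (ii) and the stated value of $\beta_*$. \qed

\section{Proof of the upper estimate}

For an $N\times k$ matrix $x$, let $\|x\|_{p,\theta}$ be the $l_\theta$-norm of the sequence of $l_p$-norms of its columns. The resulting space is $l^{N,k}_{p,\theta}$, and $B_{p,\theta}$ is its unit ball. By H\"older's inequality,
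\begin{equation}\label{hold}
\|x\|_{\tilde p,\tilde\theta}\le N^{(1/\tilde p-1/p)_+}k^{(1/\tilde\theta-1/\theta)_+}\|x\|_{p,\theta}.
\end{equation}
For real $\nu>0$ put
$$
W=\bigcap_{j=1}^sN^{-(\alpha_j+1/q-1/p_j)}B_{p_j,\theta_j},\qquad D_\nu(N,k)=d_{\lfloor\nu\rfloor}(W,\,l^{N,k}_{q,\sigma}).
$$

Let $k_m\asymp(m+1)^{d-1}$ be the number of indices $\overline m$ with a given sum $m$. Let $N_m^-$ and $N_m^+$ be the least and the greatest of the corresponding numbers $\#J_{\overline m}$; both are of order $2^m$. Apply Theorem~\ref{wav} and multiply each $x_{\overline m}$ by $2^{m(l-1/q)}$. The target space becomes the unweighted space $l_\sigma(l_q)$, and the norm of the $j$th class acquires the weights $2^{m(\alpha_j+1/q-1/p_j)}$. The $m$th level of a sequence is a matrix with $k_m$ columns, which we pad with zeros to length $N_m^+$. Approximating the levels separately, as in Maiorov's discretization \cite{maiorov}, we get
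\begin{equation}\label{up}
d_{n}\lesssim\sum_{m\ge0}D_{\nu_m}(N_m^+,k_m)\qquad\text{if}\quad\sum_{m\ge0}\lfloor\nu_m\rfloor\le n.
\end{equation}

\begin{trma}[Kashin \cite{kashin}, Gluskin \cite{gl83}]\label{kg}
For $2<q_0<\infty$ and $n,\,M\in\N$, the Euclidean unit ball $B_2^M$ satisfies
$d_n(B_2^M,l_{q_0}^M)\le C(q_0)\,n^{-1/2}M^{1/q_0}$.
\end{trma}

For complex scalars, apply this to the real and imaginary parts; nothing else below depends on the field.

For $z\in P$ and $0\le\omega\le1$ put
$$
\gamma(z,\omega)=\alpha-\rho(u-\omega)_+-\frac\omega2,\qquad \chi(z,\omega)=\frac\omega2-\kappa\min\{\omega,v\}.
$$
The next lemma combines Galeev's use of H\"older's inequality \cite{galeev} (see \cite{vmix} for mixed norms) with the interpolation estimate for one ball from \cite{v13}. We obtain the latter from Calder\'on's factorization \cite{cald}.

\begin{Lem}\label{lup}
For all $z\in P$, $0\le\omega\le1$ and $\nu>0$,
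$$
D_\nu(N,k)\lesssim N^{-\gamma(z,\omega)}k^{\chi(z,\omega)}\nu^{-\omega/2}.
$$
\end{Lem}

\begin{proof}
If $z=\sum\tau_jz_j$ is a convex combination, then H\"older's inequality, applied in each index, gives $\|x\|_{p,\theta}\le\prod\|x\|_{p_j,\theta_j}^{\tau_j}$. Thus $W\subset N^{-\alpha+\rho u}B_{p,\theta}$. Define $\tilde p$ and $\tilde\theta$ by
$$
\frac1{\tilde p}=\frac{1-\omega}q+\frac\omega2,\qquad\frac1{\tilde\theta}=\frac{1-\omega}\sigma+\frac\omega2.
$$
By \eqref{hold},
\begin{equation}\label{incl}
W\subset N^{-\alpha+\rho\max\{u,\omega\}}k^{\kappa(\omega-v)_+}B_{\tilde p,\tilde\theta}.
\end{equation}

Put $\varepsilon=\nu^{-1/2}N^{1/q}k^{1/\sigma}$. Theorem~\ref{kg} with $q_0=\max\{q,\sigma\}$ and \eqref{hold} give $d_{\lfloor\nu\rfloor}(B_{2,2},l^{N,k}_{q,\sigma})\lesssim\varepsilon$; for $\nu<1$ this is trivial. Let $x\in B_{\tilde p,\tilde\theta}$, and let $c_\mu$ be the $l_{\tilde p}$-norm of its $\mu$th column. Put
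$$
y_{i\mu}=(|x_{i\mu}|/c_\mu)^{\tilde p/q}c_\mu^{\tilde\theta/\sigma},\qquad y'_{i\mu}=(|x_{i\mu}|/c_\mu)^{\tilde p/2}c_\mu^{\tilde\theta/2},
$$
with both numbers equal to $0$ if $x_{i\mu}=0$. Then $y\in B_{q,\sigma}$, $y'\in B_{2,2}$, and
$$
|x_{i\mu}|=(\varepsilon^\omega y_{i\mu})^{1-\omega}(\varepsilon^{\omega-1}y'_{i\mu})^\omega\le\max\{\varepsilon^\omega y_{i\mu},\,\varepsilon^{\omega-1}y'_{i\mu}\}.
$$
Splitting the entries of $x$ according to which term is larger, we obtain $B_{\tilde p,\tilde\theta}\subset\varepsilon^\omega B_{q,\sigma}+\varepsilon^{\omega-1}B_{2,2}$. Therefore $d_{\lfloor\nu\rfloor}(B_{\tilde p,\tilde\theta},l^{N,k}_{q,\sigma})\lesssim\varepsilon^\omega$. Multiplying by the factor in \eqref{incl}, we get the assertion.
\end{proof}

Observe that $\gamma(z,\omega)=\min\{a_1-\frac\omega2,\,\frac2q(a_3-\frac\omega2)\}$. If $\omega<1$ and $a_3\ge\omega/2$, then $a_2>\omega/2$ by the last identity in \eqref{id}. Consequently,
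\begin{equation}\label{sign}
\operatorname{sgn}\gamma(z,\omega)=\operatorname{sgn}\bigl(a(z)-\omega/2\bigr),\qquad0\le\omega<1.
\end{equation}

Now let $\alpha_*>0$, and let (i) or (ii) hold. Since $\gamma(z_*,0)>0$, Lemma~\ref{lup} and \eqref{up} with all $\nu_m=\frac12$ show that $d_0<\infty$. So we may assume that $n$ is large. Put
\begin{gather*}
L=(\log n)^{d-1},\qquad R=n^{-\alpha_*}L^{\beta_*},\\
U_m(z,\omega)=2^{-m\gamma(z,\omega)}L^{\chi(z,\omega)}n^{-\omega/2}.
\end{gather*}
We shall find $\delta>0$, independent of $n$, and a real number $m_0\asymp\log n$ such that
\begin{equation}\label{decay}
\min_{z,\,\omega}U_m(z,\omega)\le R\,2^{-\delta|m-m_0|}.
\end{equation}
This will hold either for all $m\ge0$, or for all $m\ge m_0$ with $2^{m_0}L=n$.

\smallskip
{\bf Large smoothness:} $2\alpha_*>\omega_0:=\max\{\omega_{p_*,q},\omega_{\theta_*,\sigma}\}$. Here $(u_*-\omega_0)_+=(u_*-1)_+$ and $\min\{\omega_0,v_*\}=\min\{1,v_*\}=\min\{1,v_*,2\alpha_*\}$. With $\delta=\alpha_*-\omega_0/2>0$, this gives
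$$
\gamma(z_*,\omega_0)=\min\{a_1(z_*),a_2(z_*)\}-\omega_0/2\ge\delta,\qquad\chi(z_*,\omega_0)=\beta_*-\delta.
$$
Hence $U_m(z_*,\omega_0)\le R\,(2^mL/n)^{-\delta}$. This is \eqref{decay} for $m\ge m_0$, where $2^{m_0}L=n$.

\smallskip
{\bf Small smoothness:} $2\alpha_*\le\omega_0$. Under either condition, $\omega_*:=2\alpha_*$ lies in $(0,1)$. We have $\gamma(z_*,\omega_*)=0$ by \eqref{sign}, and $\chi(z_*,\omega_*)=\beta_*$. Thus $U_m(z_*,\omega_*)=R$ for all $m$, and we obtain decay by perturbing this pair.

There is a segment in $P\times(0,1)$ with midpoint $(z_*,\omega_*)$ on which $\gamma$ and $\chi$ are affine and $\gamma$ is not constant. Indeed, under (i) we have $\omega_*\notin\{u_*,v_*\}$; we keep $z=z_*$ and vary $\omega$ slightly, and $\gamma$ has slope $-1/2$ or $-1/q$. Under (ii) we move $z$ slightly along the given segment and take $\omega=u(z)$; then $\gamma=\zeta$ and $\chi=u/2-\kappa\min\{u,v\}$.

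At the endpoints $(z_\pm,\omega_\pm)$ of this segment we can therefore write
$$
\gamma=\pm\delta,\qquad\chi=\beta_*\pm c\delta,\qquad\omega_\pm/2=\alpha_*\mp t\delta,
$$
where $\delta>0$ and $c,\,t\in\R$ do not depend on $n$. Moreover, $t>0$, because $\omega_+/2<a(z_+)\le\alpha_*$ by \eqref{sign}. Now
$$
U_m(z_\pm,\omega_\pm)=R\,(2^{-m}n^tL^c)^{\pm\delta}.
$$
This gives \eqref{decay} for all $m$, with $2^{m_0}=n^tL^c$.

\smallskip
It remains to sum over $m$. For the levels covered by \eqref{decay}, take $\nu_m=n2^{-\delta|m-m_0|}$. Since $m_0\asymp\log n$, both $k_m/L$ and $L/k_m$ are $\lesssim(1+|m-m_0|)^{d-1}$. Hence Lemma~\ref{lup} gives, with a constant $C$,
\begin{align*}
D_{\nu_m}(N_m^+,k_m)&\lesssim(1+|m-m_0|)^C(n/\nu_m)^{1/2}\min_{z,\,\omega}U_m(z,\omega)\\
&\le R\,(1+|m-m_0|)^C2^{-\delta|m-m_0|/2}.
\end{align*}
These bounds sum to $O(R)$, and the numbers $\nu_m$ sum to $O(n)$. In the case of large smoothness, take $\nu_m=N_m^+k_m$ for $m<m_0$. These levels give no error, and their total dimension is $O(2^{m_0}L)=O(n)$. By \eqref{up}, $d_{C'n}\lesssim R$ for some constant $C'\in\N$. Since $d_n$ does not increase, the upper estimate in \eqref{est} follows. \qed

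\section{Proof of the lower estimate}

Keep only $N_m^-$ coordinates in each column of the $m$th level, and set all other coordinates to zero. Coordinate projections have norm one, so Theorem~\ref{wav} yields
\begin{equation}\label{low}
d_n\gtrsim D_n(N_m^-,k_m)\qquad\text{for every }m.
\end{equation}

The next lemma is in substance the estimate of Gluskin \cite{gl81}, extended to mixed norms in \cite{v13,vtwo}. We test against the projection of a random vector onto the orthogonal complement of the approximating subspace, as Malykhin and Ryutin do in \cite{mr}.

\begin{Lem}\label{llow}
Let $1\le S\le N$, $1\le T\le k$ and $1\le n\le Nk/2$ be integers, and let $\Gamma=n^{-1/2}N^{1/q}k^{1/\sigma}S^\rho T^\kappa$. Then
$$
D_n(N,k)\ge\frac14\min\{1,\Gamma\}\,\min_{1\le j\le s}N^{-\alpha_j}(N/S)^{\rho u(z_j)}T^{-\kappa v(z_j)}.
$$
\end{Lem}

\begin{proof}
Let $V$ be the set of matrices with entries $\pm1$ in some $S\times T$ submatrix and zeros elsewhere, and let $\xi$ be uniformly distributed on $V$. The entries of $\xi$ are uncorrelated and have mean zero and variance $ST/(Nk)$. Let $E$ be a subspace of dimension at most $n$, and let $Q$ be the orthogonal projection onto $E$. Then
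$$
\mathsf E\|Q\xi\|_{2,2}^2\le\frac{nST}{Nk}\le\frac{ST}2.
$$
Let $D$ be the largest distance in $l^{N,k}_{q,\sigma}$ from a point of $V$ to $E$, and let $q'$, $\sigma'$ be the conjugate exponents. Since $\xi-Q\xi$ is orthogonal to $E$, H\"older's inequality and \eqref{hold} give
\begin{align*}
ST-\|Q\xi\|_{2,2}^2=\langle\xi,\xi-Q\xi\rangle&\le D\,\|\xi-Q\xi\|_{q',\sigma'}\\
&\le D\bigl(S^{1/q'}T^{1/\sigma'}+N^\rho k^\kappa\|Q\xi\|_{2,2}\bigr).
\end{align*}
Taking expectations, we get $ST/2\le DS^{1/q'}T^{1/\sigma'}(1+1/\Gamma)$. Hence
$$
d_n(V,l^{N,k}_{q,\sigma})\ge\tfrac14S^{1/q}T^{1/\sigma}\min\{1,\Gamma\}.
$$
Finally, $\lambda V\subset W$ for $\lambda=\min_jN^{-(\alpha_j+1/q-1/p_j)}S^{-1/p_j}T^{-1/\theta_j}$.
\end{proof}

Let $n$ be large, and let $L=(\log n)^{d-1}$ as before. Call a triple of real numbers $(N,S,T)$ \emph{admissible} if
\begin{gather*}
1\le S\le N,\qquad1\le T\le L,\qquad NL\ge n,\\
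\Gamma:=n^{-1/2}N^{1/q}L^{1/\sigma}S^\rho T^\kappa\le1.
\end{gather*}
For such a triple and $z\in P$, put
$$
F(N,S,T;z)=\Gamma N^{-\alpha}(N/S)^{\rho u}T^{-\kappa v}.
$$
Admissibility implies that $n/L\le N\le n^{q/2}$. So every $m$ with $2^m\asymp N$ has $k_m\asymp L$, and we can choose $m$ with $N\le N_m^-\lesssim N$ and $N_m^-k_m\ge2n$. Apply Lemma~\ref{llow} to $N_m^-$, $k_m$, $\lfloor S\rfloor$ and $\min\{\lfloor T\rfloor,k_m\}$. These numbers differ from $N$, $L$, $S$, $T$ by bounded factors, so \eqref{low} gives $d_n\gtrsim\min_jF(N,S,T;z_j)$, uniformly over admissible triples.

In the variables $(\log N,\log S,\log T)$ the admissible triples form a compact convex polytope. The function $\log F$ is affine in these variables for fixed $z$, and affine in $z$ for a fixed triple. For a function on a product of two polytopes that is affine in each argument, von Neumann's minimax theorem \cite{neumann} allows us to interchange the maximum and the minimum. Therefore
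\begin{equation}\label{mm}
d_n\gtrsim\max_{(N,S,T)}\,\min_{z\in P}F=\min_{z\in P}\,\max_{(N,S,T)}F.
\end{equation}

We may now choose the triple separately for each $z$, and nine triples suffice. For an auxiliary number $\tilde n$, write $\Gamma=\Gamma'\Gamma''$, where
$$
\Gamma'=\tilde n^{-1/2}N^{1/q}S^\rho,\qquad\Gamma''=(\tilde n/n)^{1/2}L^{1/\sigma}T^\kappa.
$$
Choose one row from each of the following tables:
$$
\begin{array}{cc|c|c}
N&S&\Gamma'&\Gamma'N^{-\alpha}(N/S)^{\rho u}\\\hline
\tilde n&\tilde n&1&\tilde n^{-a_1}\\
\tilde n&1&\tilde n^{-\rho}&\tilde n^{-a_2}\\
\tilde n^{q/2}&1&1&\tilde n^{-a_3}
\end{array}
\qquad\quad
\begin{array}{cc|c|c}
\tilde n&T&\Gamma''&\tilde n^{-a}\Gamma''T^{-\kappa v}\\\hline
n/L&1&L^{-\kappa}&n^{-a}L^{a-\kappa}\\
n/L&L&1&n^{-a}L^{a-\kappa v}\\
nL^{-2/\sigma}&1&1&n^{-a}L^{a-2\kappa a}
\end{array}
$$
All nine triples are admissible, since $N\ge\tilde n\ge n/L\ge1$ and $\Gamma',\,\Gamma''\le1$. Given $z$, take a row of the first table with $a_i(z)=a(z)$. Then $F$ equals the last entry in the chosen row of the second table, and the largest of these three entries is $n^{-a(z)}L^{b(z)}$. By \eqref{mm},
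$$
d_n\gtrsim\min_{z\in P}n^{-a(z)}L^{b(z)}.
$$

Split $P$ into finitely many polytopes on each of which $a$ and $b$ are affine. The last minimum is attained at one of their vertices, and these form a finite set independent of $n$. At each vertex, either $a<\alpha_*$, or $a=\alpha_*$ and $v\le v_*$, in which case $b\ge\beta_*$. Hence $d_n\gtrsim n^{-\alpha_*}L^{\beta_*}$ for large $n$. Since $d_n$ does not increase, the same holds for all $n\ge2$. If $\alpha_*<0$, this lower bound tends to infinity, and monotonicity gives $d_n=\infty$ for every $n$. Theorem~\ref{main} is proved, and with it Theorem~\ref{vas}. \qed

\end{document}
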